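# De Rham and infinitesimal cohomology of NC- and NP-schemes through injective resolutions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cortiñas expressed the de Rham and infinitesimal cohomologies of nilcommutative and nil-Poisson thickenings in terms of the underlying commutative scheme. We give one short proof of his three comparison theorems, valid for every separated scheme in characteristic zero. All the complexes involved are obtained by completing injective resolutions of a single comodule, so the comparisons follow from the uniqueness of such resolutions. One assertion of the third theorem, the identification with periodic cyclic homology, is proved only for schemes locally of finite type. We show that it is false in general.

## 1. Introduction

Our subject is the cohomology of the NC-schemes of Kapranov [Kap] and of their Poisson analogues. All algebras are unital, over a field $k$ of characteristic zero. An associative or Poisson algebra $B$ has a smallest filtration by ideals such that
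$$F_0B=B,\qquad F_aB\cdot F_bB\subset F_{a+b}B,\qquad [F_aB,F_bB]\subset F_{a+b+1}B .$$
The algebras with $F_{l+1}B=0$ form the categories $NC_l$ and $NP_l$, whose unions over $l$ are $NC_\infty$ and $NP_\infty$. We write $\mathcal V_l$ for either one, so that $\mathcal V_0=\mathrm{Comm}$, and we put $B_\natural=B/[B,B]$.

Let $X$ be a separated commutative scheme. The nilpotent $\mathcal V_l$-thickenings of its open subsets, with Zariski coverings, form the infinitesimal site $X_{\mathcal V_l}$. Theorems 6.2, 6.5 and 6.8 of [Co] compute three cohomologies of this site by de Rham complexes and give isomorphisms
$$\begin{aligned}
H^*(X_{\mathcal V_l},\mathcal O)&\cong H^*(X_{\rm Comm},\mathcal O),\\
H^*(X_{\mathcal V_l},\mathcal O_\natural)&\cong \prod_{m=0}^l H^*(X_{\rm Comm},\Omega^{2m}/d\Omega^{2m-1}),\\
\mathbb H^i(X_{NC_\infty},\mathfrak X)\cong\mathbb H^i(X_{NP_\infty},\mathfrak Y)&\cong\prod_{s\in\mathbb Z}H^{i+2s}(X_{\rm Comm},\mathcal O).
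\end{aligned}$$
Here $\mathfrak X$ is the complex of Cuntz and Quillen [CQ] and $\mathfrak Y$ is its Poisson analogue.

The proof in [Co], the only one we know of, constructs a separate homotopy for each comparison and checks that it is continuous for adic topologies. It uses the perturbation lemma, a bidifferential formula for the product of an enveloping algebra, and earlier computations of noncommutative infinitesimal cohomology.

We replace all this by one observation. Translations of affine space act on free algebras, and make each complex a complex of comodules over the symmetric coalgebra. Up to shifts, sums and truncations, each is an injective resolution of $k$. Completion along a closed subscheme is an additive functor of the comodule. Hence the comparison maps and homotopies exist, and pass to completions, for formal reasons.

Theorem 6.8 of [Co] also identifies the groups in the last line with periodic cyclic homology, for arbitrary $X$. This would remove the finiteness hypothesis from the theorem of Feigin and Tsygan [FT]. We show that it fails for a formally étale affine scheme, and we prove it for $X$ locally of finite type.

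Several ingredients are borrowed. The description of $F$ by the Poincaré–Birkhoff–Witt (PBW) theorem is from [Kap]. The use of symmetrization and the complex $\mathfrak N$ below are from [Co], whose Lemma 7.7 also suggested the complexes $\mathfrak N(m)$. The Čech–Alexander complex is Grothendieck's [Dix], and the double complex argument of 5.2 is that of Bhatt and de Jong [BdJ]. Maps of cofree comodules over a symmetric coalgebra are the classical differential operators with constant coefficients. We use the definitions and elementary scheme theory of [Kap] and [Co], but none of the auxiliary results of [Co, §7].

Section 2 fixes conventions and reduces infinitesimal cohomology to free algebras. Section 3 states the theorems. Section 4 contains the algebra, and Section 5 deduces the three comparisons. Periodic cyclic homology is treated in Section 6, which the earlier sections do not use.

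## 2. Infinitesimal topologies

**2.1. The complexes.** For $l<\infty$, let $\Omega_{\mathcal V_l}B$ be the universal DG $\mathcal V_l$-algebra with $B$ in degree zero. Let $\Omega_{\mathcal V_\infty}$ be the tower of these. For a complex $K$, put
$$\tau_jK=(K^j/dK^{j-1}\to K^{j+1}\to\cdots),$$
with its first term in degree zero. The functor $\tau_j$ preserves homotopies.

The 2-periodic complexes $\mathfrak XB$ and $\mathfrak YB$ have $B$ in even degrees. In odd degrees $\mathfrak XB$ has $\Omega^1B/[B,\Omega^1B]$, formed with noncommutative forms, and $\mathfrak YB$ has the quotient $\Omega^1_\delta B$ of the Kähler module by the elements
$$\{x,y\}dz-\{x,z\}dy-x\,d\{y,z\}.\tag{1}$$
The differentials are $d$ and $x\,dy\mapsto[x,y]$, respectively $\delta(x\,dy)=\{x,y\}$.

Let $F_j$ of the odd term be spanned by the $F_aB\,dF_bB$ with $a+b=j$, and let $F_j$ be everything for $j\le0$. The second differential raises the filtration by one. So there are subcomplexes $F_r\mathfrak X$ and $F_r\mathfrak Y$, for $r\in\mathbb Z$, with $F_{r+\lfloor i/2\rfloor}$ in degree $i$. The quotients by them are bounded below.

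A functor on algebras defines a presheaf on affine objects, and we use the same symbol for its sheafification. Cohomology is filtered by $F_rH^*(K)=\ker(H^*(K)\to H^*(K/F_rK))$.

**2.2. Towers.** For a tower $K=\{K_n\}_{n\gg0}$ of complexes of Zariski sheaves, put
$$\mathbb H(X,K)=\operatorname{holim}_nR\Gamma(X,K_n).$$
Its cohomology $\mathbb H^*$ is the pro-Zariski hypercohomology of [Co]. For unbounded complexes, $R\Gamma$ is taken in the Cartan–Eilenberg sense [W]. It is then the homotopy limit of $R\Gamma$ of the canonical truncations $\tau_{\ge-j}$.

Consider a map of towers of complexes, all bounded below by the same degree. We call it an *equivalence* if, for all $p$ and $n$, there is an $N$ such that the transition from $N$ to $n$ kills the kernel and cokernel of the map on $H^p$. If the towers depend on an algebra or on a presentation, $N$ must not.

An equivalence of presheaves on a basis sheafifies to an equivalence, and so induces an isomorphism on $\mathbb H^*$. A map of first quadrant double complexes which is an equivalence on each row, or on each column, is an equivalence of total complexes. Both facts follow from the usual spectral sequences.

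**2.3. Thickenings and embeddings.** Fix $0\le l\le\infty$ and put $l(n)=\min(l,n)$. A thickening $B\twoheadrightarrow A$ of a commutative algebra has *order $\le n$* if $B\in\mathcal V_{l(n)}$ and the $n$-th power of its kernel vanishes. On the $n$-th term of a tower of thickenings, $\Omega_{\mathcal V_l}$ means $\Omega_{\mathcal V_{l(n)}}$.

A *presentation* of $A$ is a pair $(V,I)$ with $A=SV/I$. Let $R$ be the free associative or Poisson algebra on the vector space $V$. Put $J=\ker(R\to A)$ and
$$R_n(V,I)=R/(J^n+F_{l(n)+1}R).$$
Call a tower $\{B_n\}$ of thickenings of $A$ *projective* if each $B_n$ is a retract, over $A$, of some $R_n(V,I)$. Such a $B_n$ maps to every thickening of $A$ of order $\le n$. Among these thickenings, the coproduct $\sqcup$ of free ones is free on the direct sum of the generators. So coproducts of projective towers are projective.

An *embedding* is a closed immersion $U\subset Y$ with $Y$ formally $\mathcal V_l$-smooth. Let $Y_n$ be the $n$-th infinitesimal neighbourhood of $U$. For $l=\infty$ one is given an increasing sequence of $\mathcal V_j$-embeddings, and $Y_n$ is formed in the $n$-th of them.

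The tower $\mathcal O_Y(U')=\{\mathcal O_{Y_n}(U')\}$ has projective terms when $U'\subset U$ is an affine open contained in a formally smooth affine chart. Indeed, choose a surjection $R_n(V,I)\to\mathcal O_{Y_n}(U')$. By formal smoothness, $Y_n|_{U'}\to Y$ extends to $\operatorname{Spec}R_n(V,I)$. The extension factors through $Y_n|_{U'}$, which splits the surjection.

A *system of embeddings* $\mathcal Y=\{U_i\subset Y_i\}$ is an ordered family in which the $U_i$ form an open covering of $X$. For $\sigma=(i_0<\dots<i_p)$, the intersection $U_\sigma$ embeds in the product $Y_\sigma$, since $X$ is separated. For a functor $K$ with values in complexes, put
$$\mathbb H(\mathcal Y,K)=\operatorname{Tot}\prod_\sigma\mathbb H(U_\sigma,K\mathcal O_{Y_\sigma}).$$
The sheaves $\Omega^p_{\mathcal V_l}\mathcal O_{Y_n}$ have finite filtrations with quasi-coherent quotients, and their transition maps are onto. So for $K=\Omega_{\mathcal V_l}$ the tower may be replaced by its limit $\hat\Omega$ [H, I.4], as is done in [Co, 6.2].

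**2.4. The Čech–Alexander complex.** Let $I_q$ be the inverse image of $I$ under the map $S(V^{q+1})\to SV$ induced by summation. Use the functorial presentation of $A$, with $V=A$, to define
$$E^q_n(A)=R_n(V^{q+1},I_q),\qquad E=E^0,\qquad C(K)=\{\operatorname{Tot}K(E^\bullet_n)\}_n .$$
Thus $E_n^q$ is the coproduct of $q+1$ copies of $E_n$.

**2.5. Lemma.** *For a functor $G$ from $\mathcal V_l$ to complexes with a fixed lower bound, there is a natural isomorphism $\mathbb H^*(X_{\mathcal V_l},G)\cong\mathbb H^*(X,C(G))$.*

*Proof.* We may restrict the site to its affine objects. Let $\mathcal C_n$ be the subsite of thickenings of order $\le n$. The cohomology of each of these sites is $\operatorname{holim}_TR\Gamma(T_{\rm Zar},G)$, taken over its objects, as one sees by factoring global sections through presheaves. The whole site is the increasing union of the $\mathcal C_n$, so
$$R\Gamma(X_{\mathcal V_l},G)=\operatorname{holim}_nR\Gamma(\mathcal C_n,G).$$

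Let $u$ be the projection from the topos of $\mathcal C_n$ to $X_{\rm Zar}$. The functor $G\mapsto C(G)_n$, with values in complexes of Zariski sheaves, is exact on presheaves. For $U'\subset U$, the map $\operatorname{Spec}E_n^q(U')\to\operatorname{Spec}E_n^q(U)$ factors through the open subset lying over $U'$. So this functor kills locally zero presheaves, and is an exact functor of the associated sheaf.

Every affine object over an affine open $U$ maps to $\operatorname{Spec}E_n(U)$, whose powers are the $\operatorname{Spec}E_n^q(U)$. Hence for an injective sheaf $G$, the Čech complex $G(E_n^\bullet(U))$ resolves $u_*G(U)$. Applying this to injective resolutions, chosen compatibly in $n$, gives $Ru_*G\simeq C(G)_n$. ∎

## 3. Statement of the main theorems

Let $X$ be a separated commutative scheme and let $0\le l\le\infty$. Let $\mathcal Y$, $\mathcal Z$ and $\mathcal W$ be systems of $NC_l$-, $NP_l$- and commutative embeddings of $X$. The coverings need not be locally finite.

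**3.1. Theorem** ([Co, 6.2]). *There are natural isomorphisms forming a commutative diagram*
$$\begin{array}{ccc}
H^*(X_{NP_l},\mathcal O)&\longrightarrow&\mathbb H^*(\mathcal Z,\Omega_{NP_l})\\
\downarrow e&&\downarrow e'\\
H^*(X_{NC_l},\mathcal O)&\xrightarrow{\ \alpha_l\ }&\mathbb H^*(\mathcal Y,\Omega_{NC_l})\\
\downarrow\pi&&\downarrow\pi'\\
H^*(X_{\rm Comm},\mathcal O)&\xrightarrow{\ \alpha_0\ }&\mathbb H^*(\mathcal W,\Omega_{\rm Comm}).
\end{array}$$
*Symmetrization induces $e$ and $e'$. Reduction modulo $F_1$ induces $\pi$, $\pi'$, $\pi e$ and $\pi'e'$. The maps of the upper square are filtered isomorphisms.*

**3.2. Theorem** ([Co, 6.5]). *For every $j\ge0$ there is a natural isomorphism*
$$\beta_j:H^*(X_{\rm Comm},\Omega^j/d\Omega^{j-1})\to\mathbb H^*(\mathcal W,\tau_j\Omega_{\rm Comm}),$$
*with $\beta_0=\alpha_0$. There are natural isomorphisms forming a commutative diagram*
$$\begin{array}{ccc}
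H^*(X_{NP_l},\mathcal O_\natural)&\longrightarrow&\mathbb H^*(\mathcal Z,(\Omega_{NP_l})_\natural)\\
\downarrow\bar e&&\downarrow\bar e'\\
H^*(X_{NC_l},\mathcal O_\natural)&\xrightarrow{\ \bar\alpha_l\ }&\mathbb H^*(\mathcal Y,(\Omega_{NC_l})_\natural)\\
\downarrow\gamma&&\downarrow\gamma'\\
\prod_{m=0}^lH^*(X_{\rm Comm},\Omega^{2m}/d\Omega^{2m-1})&\xrightarrow{\prod\beta_{2m}}&\prod_{m=0}^l\mathbb H^*(\mathcal W,\tau_{2m}\Omega_{\rm Comm}).
\end{array}$$
*The barred maps are induced by those of 3.1. All the maps are filtered isomorphisms, where $F_r=\prod_{m\ge r}$ in the last row.*

**3.3. Theorem** ([Co, 6.8], except for the map $f_4$). *Let $l=\infty$ and $i\in\mathbb Z$. There are natural filtered isomorphisms forming a commutative diagram*
$$\begin{array}{ccccc}
\prod_{s\in\mathbb Z}H^{i+2s}(X_{\rm Comm},\mathcal O)&\xrightarrow{f_1}&\mathbb H^i(X_{NP_\infty},\mathfrak Y)&\xrightarrow{f_2}&\mathbb H^i(\mathcal Z,\mathfrak Y)\\
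&&\downarrow f_3&&\downarrow f_{3'}\\
&&\mathbb H^i(X_{NC_\infty},\mathfrak X)&\xrightarrow{f_{2'}}&\mathbb H^i(\mathcal Y,\mathfrak X).
\end{array}$$
*Here $F_r=\prod_{s\ge r}$ on the left, and symmetrization induces $f_3$ and $f_{3'}$.*

**3.4. Theorem.** *(i) If $X$ is locally of finite type over $k$, there is a natural isomorphism $f_4:\mathbb H^i(\mathcal Y,\mathfrak X)\to HC_i^{per}(X)$.*

*(ii) There is a formally étale affine $k$-scheme $X$ with $HC_1^{per}(X)\ne0$ for which all the groups of 3.3 vanish when $i=1$.*

When $X$ has a formally smooth thickening, that thickening may be used as a single embedding. The right-hand groups in 3.1–3.3 are then its de Rham groups.

**3.5. Remark.** Our wording differs from that of [Co] in three further respects.

(a) The last row of [Co, 6.5] is printed with $m$ where we have $2m$. The introduction of [Co] has $\tau_{2m}$, and this is forced: for $X=\mathbb G_m$ the complex $\tau_2\Omega$ is zero, whereas $dx/x$ is nonzero in $\mathbb H^0(X,\tau_1\Omega)$.

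(b) We filter the products by the kernels of the projections onto the partial products used in [Co]. The filtration of the periodic complexes fixed in 2.1 is the one that gives the decomposition [Co, (72)].

(c) We read the direct images along $U_\sigma\subset X$, in the definition of the complexes $K^{\mathcal Y}$ of [Co], as derived direct images. This makes no difference for a single embedding, nor for a system of affine embeddings (see 5.2).

## 4. Auxiliary results

**4.1. Comodules.** A *Schur functor* is a functor of the form $V\mapsto\bigoplus_iM_i\otimes_{\Sigma_i}V^{\otimes i}$. We call $i$ the *length* and write $M_{(i)}$ for the part of length $i$. Schur functors form a semisimple abelian category [Mac, I, App. A]. The symmetric algebra $S$ is a coalgebra in it, with $\Delta v=v\otimes1+1\otimes v$.

A *comodule* is a Schur functor $M$ with a natural coaction $\Delta:M\to S\otimes M$. Since $\operatorname{Hom}_S(M,S\otimes Q)=\operatorname{Hom}(M,Q)$, the direct summands of the comodules $S\otimes Q$ are injective. Below, *injective* means such a summand. The same remarks apply to graded $SV$-comodules for a fixed $V$. A *resolution* means an injective resolution of the trivial comodule $k$.

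For a presentation $(V,I)$ and a graded $SV$-comodule $M$, put
$$\operatorname{Fil}^nM=\Delta^{-1}\Big(\sum_iI^{n-i}\otimes M_{(i)}\Big),\qquad M\langle n\rangle=M/\operatorname{Fil}^nM,$$
where $I^j=SV$ for $j\le0$. This is an additive functor of $M$. For a comodule $M$ it gives a functor $M\langle n\rangle(V,I)$ of the presentation.

**4.2. Lemma.**

*(i) $\operatorname{Fil}^n(SV\otimes Q)=\bigoplus_iI^{n-i}\otimes Q_{(i)}$.*

*(ii) Two resolutions $M$ and $M'$ are related by a map extending the identity of $k$, unique up to homotopy. It induces homotopy equivalences $M\langle n\rangle\to M'\langle n\rangle$, natural in $n$ and $(V,I)$.*

*(iii) For a resolution $M$, the two cofaces $M\langle n\rangle(V,I)\to M\langle n\rangle(V^2,I_1)$ are homotopic.*

*(iv) If $M$ is injective and $M(0)=0$, the complex $M\langle n\rangle(V^{\bullet+1},I_\bullet)$ is contractible.*

*Proof.* (i) The inclusion $\supset$ follows from $\Delta(I^a)\subset\sum_jI^{a-j}\otimes S^jV$, which is clear for $a=1$ and is multiplicative. For $\subset$, apply the counit to the middle factor of $SV\otimes SV\otimes Q$.

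(ii) Apply the additive functor $\langle n\rangle$ to the comparison theorem for injective resolutions.

For (iii) and (iv), regard $M(V^{q+1})$ as an $SV$-comodule through the sum map $V^{q+1}\to V$, and let $Z$ be the kernel of that map. Then $S(V^{q+1})=SV\otimes SZ$ and $I_q^a=\bigoplus_jI^{a-j}\otimes S^jZ$. So if $M$ is injective, $M(V^{q+1})$ is an injective $SV$-comodule. By (i), its filtrations for $(V,I)$ and for $(V^{q+1},I_q)$ coincide. The cofaces are $SV$-comodule maps.

In (iii) we therefore have two maps of injective resolutions extending the identity of $k$, and these are homotopic.

In (iv), the projections $V^{q+1}\to V^q$ that drop the first coordinate contract the complex $0=M(0)\to M(V)\to M(V^2)\to\cdots$ of vector spaces. It is thus an exact, bounded below complex of injective $SV$-comodules. So it is contractible as a complex of comodules. ∎

**4.3. Free algebras.** Let $\mathfrak g$ be the free graded Lie algebra on $V\oplus dV$, with differential $v\mapsto dv$. Put $\mathsf T=U\mathfrak g$ and $\mathsf P=S\mathfrak g$. These are the free DG associative and DG Poisson algebras on $V$. Superscripts denote form degree, and $T=\mathsf T^0$, $P=\mathsf P^0$.

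The algebra $\mathsf P=\bigoplus_m\mathsf P_m$ is also graded by *weight*, the number of brackets. Its weight zero part is the ordinary de Rham complex $D=\Omega_{\rm Comm}SV$. By the PBW theorem [Q1, App. B], the graded symmetrization map $e:\mathsf P\to\mathsf T$ is bijective. It identifies $\mathsf P$ with the graded algebra of the PBW filtration of $\mathsf T$.

Let $\mathfrak g\to V$ be the map that kills $dV$ and all brackets, and let $\mathfrak g'$ be its kernel. Regard $V$ as an abelian Lie algebra. For $\mathsf R=\mathsf T$ or $\mathsf P$, the Lie map $\mathfrak g\to V\times\mathfrak g$ induces a coaction $\Delta:\mathsf R\to S\otimes\mathsf R$. It preserves products, brackets and $d$, where $S$ is central and has zero differential. As a comodule, $\mathsf P=S\otimes S\mathfrak g'$. Thus each $\mathsf P^p_m$ is injective.

**4.4. Lemma.**

*(i) The map $e$ is an isomorphism of complexes of comodules. It carries $F_m\mathsf P=\mathsf P_{\ge m}$ onto $F_m\mathsf T$ and is multiplicative on $\operatorname{gr}_F$. It carries $\{\mathsf P,\mathsf P\}$ onto $[\mathsf T,\mathsf T]$.*

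*(ii) For $p\ge1$, the projection $\mathsf P^p_m\to\mathsf P^p_{m\natural}$ splits as a map of comodules.*

*(iii) We have $P\otimes V\cong\Omega^1_\delta P\cong\mathsf P^1_\natural$, with $F_j=P_{\ge j}\otimes V$, and $e$ induces a filtered isomorphism $\mathfrak YP\cong\mathfrak XT$.*

*(iv) The complexes $\mathsf P_{\le l}$, among them $D$, are resolutions. So are*
$$\begin{aligned}
\mathfrak N&:\ P_0\xrightarrow{d}\mathsf P^1_{0\natural}\xrightarrow{\delta}P_1\xrightarrow{d}\mathsf P^1_{1\natural}\xrightarrow{\delta}P_2\to\cdots,\\
\mathfrak N(m)&:\ P_0\xrightarrow{d}\mathsf P^1_{0\natural}\xrightarrow{\delta}\cdots\xrightarrow{\delta}P_m\xrightarrow{d}\mathsf P^1_{m\natural}\xrightarrow{d}\mathsf P^2_{m\natural}\xrightarrow{d}\cdots .
\end{aligned}$$
*Here $\mathsf P_{m\natural}$ is the weight $m$ part of $\mathsf P_\natural$, and $P_m$ lies in degree $2m$.*

*Proof.* (i) Symmetrization is natural for Lie homomorphisms and derivations. So it commutes with $\Delta$, with $d$, and with the adjoint action of $\mathfrak g$.

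Consider the span of the products of Lie monomials having at least $m$ brackets in all. It lies in $F_m$, and these spans satisfy the conditions that define $F$. So it equals $F_m$. In length $i$, a product of $r$ Lie monomials has $i-r$ brackets. Hence in each length $F$ is the PBW filtration, renumbered.

Finally, the identity $[x,yz]=[xy,z]\pm[zx,y]$ holds for both kinds of bracket. It gives $[\mathsf R,\mathsf R]=[\mathsf R,\mathfrak g]$, and $e$ respects the latter spaces.

(ii) A word in $\mathsf T^p$ has $p$ signed cyclic rotations that end in a letter of $dV$. Send the word to their average. This operator kills graded commutators and is the identity modulo them. It commutes with $\Delta$ because $S$ is commutative. So it splits $\mathsf T^p\to\mathsf T^p_\natural$. Transport the splitting by $e$ and take its component of weight $m$.

(iii) In $\mathsf P^1$ the element (1) equals $\{x\,dz,y\}-\{x\,dy,z\}$. So there are maps
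$$P\otimes V\to\Omega^1_\delta P\to\mathsf P^1_\natural\xrightarrow{e}\mathsf T^1_\natural=T\otimes V,$$
the first being $x\otimes v\mapsto x\,dv$. The first is onto, since (1) expresses $x\,d\{y,z\}$ through differentials of shorter Lie monomials. The composite is $e\otimes1$, as one sees by rotating $dv$ to the end of each term. Hence all three maps are bijective.

They commute with $d$. They commute with the second differential because $e\{x,v\}=[ex,v]$. For $R=P$ or $T$, the subspace $F_j$ of the odd term contains $F_jR\otimes V$ and lies in the image of $F_j\mathsf R^1$. These two spaces coincide: for $P$ by the weight grading, and for $T$ by (i).

(iv) All the terms are injective, by 4.3 and (ii). The map $\delta$ is a comodule map because $\Delta$ preserves brackets. In length zero each complex is $k$. It remains to prove exactness in length $i\ge1$.

The derivation $\iota$ with $\iota(dv)=v$ and $\iota(v)=0$ preserves weight, and $d\iota+\iota d=i$. So $\mathsf P_m$ and $\mathsf P_{m\natural}$ are exact in length $i$.

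Both terms of $\mathfrak XT$ in length $i$ are $V^{\otimes i}$. The differentials are $1+t+\dots+t^{i-1}$ and $1-t$, where $t$ is the cyclic permutation, so this complex is exact. By (iii), so is $\mathfrak YP$. Separating weights shows that $\mathfrak N$ is exact.

Finally, $\mathfrak N(m)$ is exact in degrees $\le2m$ because $\mathfrak N$ is, and in higher degrees because $\mathsf P_{m\natural}$ is. ∎

The next lemma compares $\operatorname{Fil}$ with the adic filtrations. It is the only estimate we need.

**4.5. Lemma.** *Let $\mathsf J_n\subset\mathsf R$ be the DG ideal, or DG Poisson ideal, generated by $J^n$. In form degree $p$,*
$$\operatorname{Fil}^{2n+p}\mathsf R\ \subset\ \mathsf J_n+F_{n+1}\mathsf R\ \subset\ \operatorname{Fil}^n\mathsf R .$$

*Proof.* Since $\Delta$ is a homomorphism, $\operatorname{Fil}$ is a multiplicative filtration by DG (Poisson) ideals. We have $J\subset\operatorname{Fil}^1$. A Lie monomial of length $i$ in $\mathfrak g'$ lies in $\operatorname{Fil}^i$. These facts give the second inclusion.

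For the first, put $N=2n+p$. It suffices to show that, for $m\le n$ and in degree $p$,
$$\operatorname{Fil}^N\cap F_m\subset\mathsf J_n+(\operatorname{Fil}^N\cap F_{m+1}).$$
By 4.4(i) and 4.2(i), the quotient of $\operatorname{Fil}^N\cap F_m$ by $\operatorname{Fil}^N\cap F_{m+1}$ is $\operatorname{Fil}^N\mathsf P^p_m$. This is spanned by products $ag_1\cdots g_s$ of the following kind: the $g_j$ are Lie monomials in $\mathfrak g'$ of total length $m+s$, and $a\in I^r$ with $r\ge0$ and $r+m+s\ge N$. In particular $r+s\ge n+p$.

At most $p$ of the $g_j$ have positive degree, and we put these last. The others are brackets, so they lie in $J$. Lift $a$ to $\tilde a\in J^r$. Then $\tilde ag_1\cdots g_s\in\mathsf R$ represents the given product, and it lies in both $\operatorname{Fil}^N\cap F_m$ and $J^n\mathsf R$. ∎

**4.6. Proposition.** *For each functor $K$ below there is a map from the tower $K(R_n(V,I))$ to the indicated model. It is natural in $(V,I)$ and is an equivalence on each term.*

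| | $K$ | model |
|---|---|---|
| (a) | $\Omega_{\mathcal V_l}$ | $\mathsf P_{\le l}\langle n\rangle$ |
| (b) | $(\Omega_{\mathcal V_l})_\natural$ | $\bigoplus_{m\le l}\tau_{2m}(\mathfrak N(m)\langle n\rangle)$ |
| (c) | $\tau_j\Omega_{\rm Comm}$, for $l=0$ | $\tau_j(D\langle n\rangle)$ |
| (d) | $\mathfrak X/F_r$ or $\mathfrak Y/F_r$, for $l=\infty$ | $\bigoplus_{s<r}\mathfrak N\langle n\rangle[2s]$ |

*The same holds for the quotients of (a) and (b) by $F_r$, keeping only the weights $m<r$. The map is the projection in the Poisson case, and is induced by $e^{-1}$ in the associative case.*

*Proof.* By the universal property, $\Omega_{\mathcal V_{l(n)}}R_n=\mathsf R/(\mathsf J_n+F_{l(n)+1})$. By 4.5 this surjects onto $\mathsf R/(\operatorname{Fil}^n+F_{l+1})$, where $F_\infty=0$. In degree $p$, the kernel at level $2n+p$ dies at level $n$. With 4.4(i), this proves (a), and (c) follows.

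For (b), divide both sides by brackets. In weight $m$ and degree $p\ge1$ the target becomes $\mathsf P^p_{m\natural}\langle n\rangle$, by 4.4(ii). In degree zero it becomes $P_m\langle n\rangle$ modulo the image of $\delta$. These are the terms of $\tau_{2m}(\mathfrak N(m)\langle n\rangle)$.

For (d), put $L=J^n+F_{n+1}R$. The even term of the periodic complex of $R_n$ is $R/L$, to which 4.5 applies. The odd term is $R\otimes V$ modulo the image of $L\,dR+R\,dL$. By 4.5 this image lies in $\operatorname{Fil}^n$, and it contains $L\otimes V\supset\operatorname{Fil}^{2n+1}(R\otimes V)$. Finally, 4.4(iii) gives $\mathfrak YP=\bigoplus_s\mathfrak N[2s]$, with $F_r=\bigoplus_{s\ge r}$. ∎

## 5. Proofs of the main theorems

In 5.1 and 5.2, $K$ is any of the functors of 4.6.

**5.1. Lemma.** *A morphism $\phi:B\to B'$ of projective towers over $A$ induces an equivalence $KB\to KB'$. The bounds depend only on $K$.*

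*Proof.* Fix $p$ and $n$. By 4.2(iii), the two cofaces agree on the cohomology of the model. So by 4.6 there is an $N$, independent of $(V,I)$, such that the two maps $R_N(V,I)\to R_n(V^2,I_1)$ agree on $H^pK$.

Any two maps over $A$ from $R_N(V,I)$ to a thickening of order $\le n$ factor through these two. They therefore agree on $H^pK$. The same then holds for retracts of $R_N(V,I)$.

Choose $\psi:B'_N\to B_N$ over $A$, and let $t$ denote the transitions from $N$ to $n$. On $H^pK$ we get $t\psi\phi_N=t$ and $\phi_nt\psi=t$. So $t$ kills the kernel and the cokernel of $\phi$. ∎

For given $p$ and $n$, this proof uses projectivity only at level $N$. It therefore applies to towers of sheaves whose terms are locally projective.

**5.2. Proposition.**

*(i) The projection $C(K)\to KE$ is an equivalence.*

*(ii) In cases (a)–(c), the projection $C(K)\to C(K^0)$ is an equivalence.*

*(iii) For every system of embeddings $\mathcal Y$ there is a canonical isomorphism $\mathbb H^*(X,KE)\cong\mathbb H^*(\mathcal Y,K)$.*

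*Proof.* (i) The codiagonals $E^q\to E$ map $E^\bullet$ to a constant cosimplicial object. By 5.1, $K$ takes each of them to an equivalence.

(ii) For $p\ge1$ the model of $K^p$ is $M\langle n\rangle$, with $M$ injective and $M(0)=0$. By 4.2(iv), the row $K^p(E^\bullet)$ is equivalent to zero.

(iii) By 2.3 and 5.1, the maps of towers of sheaves on $U_\sigma$
$$KE\longrightarrow K(E\sqcup\mathcal O_{Y_\sigma})\longleftarrow K\mathcal O_{Y_\sigma}\tag{2}$$
are equivalences. They are compatible with changes of $\sigma$. Apply $\mathbb H(U_\sigma,-)$ and totalize over $\sigma$. By Zariski descent, the left-hand term gives $\mathbb H(X,KE)$. ∎

Suppose that the $Y_i$ are spectra of formally smooth algebras. Then (2) consists of equivalences already on each affine open $U\cap U_\sigma$, before sheafification. Moreover, the Čech complex $\operatorname{Tot}\prod_\sigma KE(U\cap U_\sigma)$ resolves $KE(U)$ whenever $U$ lies in some $U_i$. So the sheafification of
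$$U\mapsto\operatorname{Tot}\prod_\sigma K(\mathcal O_{Y_\sigma}(U\cap U_\sigma))$$
has the same hypercohomology as $KE$. This justifies 3.5(c).

**5.3. Proof of Theorems 3.1 and 3.2.** In cases (a)–(c), Lemma 2.5 and Proposition 5.2 give isomorphisms
$$H^*(X_{\mathcal V_l},K^0)\cong\mathbb H^*(X,C(K^0))\xleftarrow{\sim}\mathbb H^*(X,C(K))\xrightarrow{\sim}\mathbb H^*(X,KE)\cong\mathbb H^*(\mathcal Y,K).\tag{3}$$
These are the horizontal maps of both theorems, and the maps $\beta_j$.

The three middle groups of (3) involve only free thickenings, so they can be computed from the model of $K$. A natural equivalence between two models therefore gives a commutative square of isomorphisms between the corresponding rows.

The associative and Poisson functors have the same models, through $e$. This gives the two upper squares.

Reduction modulo $F_1$ is a map of resolutions $\mathsf P_{\le l}\to D$. By 4.2(ii) it gives the lower square of 3.1. Since $e$ is the identity modulo $F_1$, reduction also induces $\pi e$ and $\pi'e'$.

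Again by 4.2(ii), the comparison maps $\mathfrak N(m)\to D$ give a natural homotopy equivalence
$$\bigoplus_{m\le l}\tau_{2m}(\mathfrak N(m)\langle n\rangle)\longrightarrow\bigoplus_{m\le l}\tau_{2m}(D\langle n\rangle).$$
For each $n$ these sums are finite. So even when $l=\infty$, the hypercohomology of the sum is the product of the hypercohomologies. This gives the lower square of 3.2.

The isomorphisms (3) and $e$ commute with division by brackets, so the barred maps are induced by the unbarred ones. The maps that are asserted to be filtered isomorphisms commute with reduction modulo $F_r$, and by the same argument they are isomorphisms after this reduction. Hence they identify the kernels of the reduction, which are the subgroups $F_r$.

The comparisons of models are natural transformations of functors of the commutative algebra $A$, and are unique up to natural homotopy. So the resulting isomorphisms are natural and independent of choices. ∎

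**5.4. Proof of Theorem 3.3.** First replace $\mathfrak X$ and $\mathfrak Y$ by their quotients by $F_r$. Lemma 2.5 and Proposition 5.2(i),(iii) give $f_2$ and $f_{2'}$. The common model 4.6(d) gives $f_3$, $f_{3'}$ and the commutativity of the square. By 4.2(ii) and Theorem 3.1, the comparison $D\to\mathfrak N$ identifies all four groups with
$$\prod_{s<r}H^{i+2s}(X_{\rm Comm},\mathcal O).\tag{4}$$
These identifications are compatible with changes of $r$.

On thickenings of order $\le n$, the degree $i$ term of $F_r$ is zero if $r+\lfloor i/2\rfloor>2n$, and is everything if $r+\lfloor i/2\rfloor\le0$. So on such thickenings the quotients by the $F_r$ are cofinal with the truncations $\tau_{\ge-j}$. Homotopy limits commute with each other. Hence the hypercohomology of $\mathfrak X$ or $\mathfrak Y$, on the site or for a system of embeddings, is the homotopy limit over $r$ of that of the quotients.

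The tower (4) has surjective transition maps, so there is no $\lim^1$ term. The limit is the full product, and $F_r$ is the kernel of its projection to (4). ∎

## 6. Periodic cyclic homology

In [Co], $HC^{per}_*(X)$ is the hypercohomology of the Hodge tower of [CQ]. The layers of this tower have as homology the Hochschild groups $HH_q$, which form quasi-coherent sheaves. So over any affine open $\operatorname{Spec}A$ one obtains the usual periodic cyclic complex $CP(A)$, with homology $HP_*(A)$.

**6.1. Proof of Theorem 3.4(i).** We follow the route of [CHW, §3] through a pro-version of the Hochschild–Kostant–Rosenberg theorem. For a presentation $A=S/I$, put $S_n=S/I^n$. There are natural maps
$$CP(A)\longleftarrow\lim_nCP(S_n)\xrightarrow{\ \mu\ }\prod_{s\in\mathbb Z}\lim_n\Omega_{\rm Comm}S_n[2s],\tag{5}$$
where $\mu(a_0da_1\cdots da_q)=a_0\,da_1\wedge\dots\wedge da_q/q!$. The first map is a quasi-isomorphism, because $HP$ is invariant under nilpotent extensions [Go, II.5.1].

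Let $A$ be finitely generated. We claim that $\mu$ is a quasi-isomorphism too. By [Go] and 5.1, this does not depend on the presentation, so we may assume that $\dim V<\infty$. By the Artin–Rees lemma, the towers $\operatorname{Tor}^S_j(S_n,S_n)$ are then pro-zero for $j>0$. The change of rings spectral sequence for Hochschild homology,
$$H_i(S_n,\operatorname{Tor}_j^S(S_n,S_n))\Rightarrow H_{i+j}(S,S_n)=S_n\otimes_S\Omega^{i+j}_{\rm Comm}S,$$
shows that $S_n\otimes_S\Omega^q_{\rm Comm}S\to HH_q(S_n)$ is a pro-isomorphism. Its composite with $\mu$ is the projection onto $\Omega^q_{\rm Comm}S_n$, which is also a pro-isomorphism. So in the limit $\mu$ is a quasi-isomorphism of mixed complexes, and the claim follows.

Now take the functorial presentations in (5) and totalize over an affine covering of $X$. By Theorem 3.1 this identifies $HC_i^{per}(X)$ with $\prod_sH^{i+2s}(X_{\rm Comm},\mathcal O)$. Theorem 3.3 then gives $f_4$. ∎

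**6.2. Proof of Theorem 3.4(ii).** We first construct an algebra $B$ with zero cotangent complex, and then divide it by an idempotent ideal. Nonreduced algebras with zero cotangent complex in characteristic zero were first obtained by Mao and Mondal [MM]. We share their strategy, due to Gabber, of taking a colimit along maps that kill homology, but we use different rings. The count in Step 1 comes from Greechie's orthomodular structures without states [Gre]. The relation between words in Step 3 is known in quantum logic as local orthogonality. Write $D_q(C)=H_q(L_{C/k})$.

*Step 1: a monoid.* Take the letters $x_{ij}$, for $1\le i\le3$ and $1\le j\le4$, together with $a_0,a_1,b_0,b_1$. The *blocks* are the three rows, the four columns, $\{a_0,a_1\}$ and $\{b_0,b_1\}$. Let $G$ be the commutative monoid generated by the letters, with two kinds of relation:

- All blocks have the same sum $g$.
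- For each $(i,j)$, the letters other than $x_{ij}$ have the same sum $y_{ij}$ in row $i$ as in column $j$.

In the Kähler module of $k[G]$, add the elements $[y_{ij}]\,d[x_{ij}]$ first by rows and then by columns. This gives $3\,d[g]=4\,d[g]$, so $d[g]=0$.

*Step 2: the algebra $B$.* For a commutative monoid $M$ and $h\in G$, define $\phi_h:M\to M\otimes G$ by $z\mapsto z\otimes h$. We claim that $\phi_g$ induces zero on $D_q(k[M])$.

This space is $M$-graded. Let $\omega$ have degree $z$. By the Künneth formula, the diagonal $M\to M\times M$ sends $\omega$ to an element $\omega'\otimes[z]+[z]\otimes\omega''$. Projecting to the two factors shows that $\omega'=\omega''=\omega$. Therefore
$$\phi_{h+h'}\omega=[z\otimes h']\,\phi_h\omega+[z\otimes h]\,\phi_{h'}\omega .$$
So $[h]\mapsto\phi_h\omega$ is a derivation of $k[G]$. By Step 1 it vanishes on $[g]$, as claimed.

Put $B=\operatorname{colim}_nk[G^{\otimes n}]$, along the maps $\phi_g$. Then $L_{B/k}=0$.

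*Step 3: two ideals.* The monoid $G^{\otimes n}$ is generated by the words of length $n$. Its relations are those of $G$, applied in one position with the other positions fixed. Let $\mathfrak a\subset B$ be the ideal generated by the nonempty words in $a_0,a_1$, and define $\mathfrak b$ likewise. Since $[w]=[wa_0][wa_1]=[wb_0][wb_1]$, both ideals are idempotent. We claim that $[g]\notin\mathfrak{ab}$.

Call two letters *orthogonal* if they are distinct and lie in a common block. Call two words orthogonal if their letters are orthogonal in some position. The two sides of a defining relation of $G$ are sets $Z,Z'$ of pairwise orthogonal letters. They have the same orthogonal complement, which is empty for the first kind of relation and is $\{x_{ij}\}$ for the second.

Apply such a relation to a sum of pairwise orthogonal words. Each untouched word is either orthogonal to the removed words in a fixed position, or has a letter of $Z^\perp=Z'^\perp$ in the varying position. In both cases it is orthogonal to the new words. So pairwise orthogonality is preserved.

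Now $g^{\otimes n}$ is the sum of all words of length $n$ in $a_0,a_1$, and these are pairwise orthogonal. Hence every expression of $g^{\otimes n}$ is pairwise orthogonal. In particular none contains both an $a$-word and a $b$-word. This proves the claim.

*Step 4: the scheme.* Put $\mathfrak c=\mathfrak a+\mathfrak b$, $A=B/\mathfrak c$ and $X=\operatorname{Spec}A$. We have $L_{A/k}=L_{A/B}$ and $\mathfrak c=\mathfrak c^2$. So $D_0(A)=D_1(A)=0$, and $A$ is formally étale. Theorem 3.1, with the embedding $X\subset X$, gives $H^j(X_{\rm Comm},\mathcal O)=0$ for $j>0$. Thus the groups of 3.3 vanish for $i=1$.

Quillen's exact sequence [Q2, §6]
$$\Lambda^2(\mathfrak c/\mathfrak c^2)\to\operatorname{Tor}_2^B(A,A)\to H_2(L_{A/B})\to0$$
gives $D_2(A)=\ker(\mathfrak c\otimes_B\mathfrak c\to\mathfrak c)$. This kernel contains $\xi=[a_0]\otimes[a_1]-[b_0]\otimes[b_1]$. For $a,a'\in\mathfrak a$ and $b,b'\in\mathfrak b$, the rule $(a+b)\otimes(a'+b')\mapsto aa'$ defines a map $\mathfrak c\otimes_B\mathfrak c\to B/\mathfrak{ab}$. It sends $\xi$ to $[g]\ne0$. Hence $D_2(A)\ne0$.

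*Step 5: periodic cyclic homology.* The Hodge decomposition [L, 4.5–4.6] gives $HH_n^{(i)}(A)=H_{n-i}(\Lambda^iL_{A/k})$ and exact sequences
$$HC_{n-1}^{(i-1)}\to HH_n^{(i)}\to HC_n^{(i)}\xrightarrow{S}HC_{n-2}^{(i-1)}\to HH_{n-1}^{(i)},$$
with $HC_n^{(0)}=0$ for $n>0$. In particular $HC_3^{(1)}(A)=D_2(A)\ne0$.

The homology of $L_{A/k}$ starts in degree 2, so $HH_n^{(i)}(A)=0$ for $n<3i$. Therefore $S:HC_{2i+1}^{(i)}\to HC_{2i-1}^{(i-1)}$ is onto for all $i\ge1$, and $\lim_SHC_{2i+1}(A)\ne0$. The group $HP_1(A)$ surjects onto this limit [L, 5.1.9]. Hence $HC_1^{per}(X)\ne0$. ∎

**6.3. Remark.** The example also contradicts Corollaries 6.9 and 6.10 of [Co] as they are stated there. The step at fault appears to be the continuity of the contraction of the Koszul resolution, asserted at the end of the proof of [Co, Lemma 7.11].
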